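\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Out}{Out}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Derived and stable equivalences of multiserial algebras]
{Symmetric special multiserial algebras and their derived and stable equivalences}
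\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify symmetric special multiserial algebras, that is, Brauer configuration algebras, up to derived equivalence and up to stable equivalence of Morita type, and we show that the two classifications coincide. There is no restriction on the multiplicities, on the representation type, or on the characteristic of the algebraically closed ground field. The complete invariant is read off from the Brauer configuration. We construct the derived equivalences by moves on graded configurations. We then recover the invariant from the stable category, which is in general wild, by determining the cones of certain irreducible maps.
\end{abstract}
\maketitle

\section{Introduction}

Derived equivalence and stable equivalence of Morita type are the two main ways of comparing symmetric algebras. The first implies the second \cite{Ri2}. The model for a classification under either relation is Rickard's theorem on Brauer tree algebras \cite{Ri1}, and most later classifications concern algebras of finite or tame representation type, whose indecomposable modules are known.

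For Brauer graph algebras, which are the symmetric special biserial algebras, the problem has been solved. Antipov found derived invariants \cite{An}, and Antipov and Zvonareva proved that the class is closed under derived equivalence \cite{AZv}. Opper and Zvonareva showed that the invariants are complete \cite{OZ}. Recently Li, Chen, Liu and Xing proved that stable equivalence of Morita type gives the same classification \cite{LCLX}.

Green and Schroll proposed special multiserial algebras as the setting in which to extend the biserial theory to wild representation type. They showed that the symmetric ones are the Brauer configuration algebras, and that these include the symmetric algebras with radical cube zero \cite{GS1,GS2}. Duffield determined the tame ones, and related certain triserial ones to trivial extensions of hereditary algebras by tilting complexes \cite{Du}. Aoki and Zhang constructed derived equivalences from flips of polygons, and observed that the class is not closed under derived equivalence \cite{AZh}.

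In this paper we decide when two algebras in this class are equivalent, in either sense. Let $K$ be an algebraically closed field.

\textbf{Theorem A.} \textit{Two indecomposable non-simple symmetric special multiserial $K$-algebras are stably equivalent of Morita type if and only if they are derived equivalent.}

To describe the equivalence classes, we first single out certain triangles of a Brauer configuration $\Gamma$, called forks. They behave like orbifold points, and we replace each by an edge and a \emph{pin}, obtaining $\Gamma^\circ$. The remaining polygons with at least three angles are the \emph{nodes}. Cutting at the nodes leaves a collection of ribbon graphs. The \emph{profile} records, for each of them, the multiplicities, the number of pins, the faces with the positions of the nodes along them, and a colouring in the bipartite case. A \emph{rotation} moves all angles of each node the same distance along their faces. Finally, every Brauer configuration algebra is defined by a \emph{standard} configuration; this is a normalization of certain loops at the nodes.

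\textbf{Theorem B.} \textit{Let $\Gamma$ and $\Gamma'$ be standard Brauer configurations, neither consisting of a single edge. Their algebras are derived equivalent if and only if $\Gamma^\circ$ has the same profile as a rotation of $\Gamma'^\circ$.}

For Brauer graphs we recover the classifications in \cite{OZ,LCLX}. Small multiplicities account for much of both the statement and the proof. Forks exist only in the presence of vertices of multiplicity one, and unlike nodes they can be moved from one face to another.

Since no list of the indecomposable modules is available, we have to recognize the simple modules at the nodes by other means.

\textbf{Theorem C.} \textit{Let $X$ be an indecomposable module over a Brauer configuration algebra whose almost split sequence has at least three non-projective middle terms. Then $X$ is in the $\Omega$-orbit of the simple module at a node, unless the tree class of its component is a finite star, or $X$ has exactly three neighbours in this tree and two of them are end points.}

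Our results compare two algebras within the class. We do not describe all algebras derived equivalent to a Brauer configuration algebra, and we do not claim that an individual stable equivalence lifts to a derived equivalence.

The paper is organized as follows. Section~\ref{sec-profile} defines profiles and states the classification. In Section~\ref{sec-derived} we construct the derived equivalences. Section~\ref{sec-irr} is on irreducible maps, and in Section~\ref{sec-nodes} we prove Theorem C. Section~\ref{sec-pieces} treats configurations without nodes, and Section~\ref{sec-proof} completes the proof.

\section{Brauer configurations and their profiles}\label{sec-profile}

Throughout, $K$ is algebraically closed and equivalences are $K$-linear. Modules are finitely generated right modules, and paths are composed from left to right. We describe configurations by their angles, as in \cite{AZh}.

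\begin{definition}
A \emph{configuration} consists of a finite set of \emph{angles}, a permutation $\sigma$ of this set whose cycles are called \emph{vertices}, a \emph{multiplicity} $\mu(\alpha)\ge1$ for each vertex $\alpha$, and a partition of the angles into \emph{polygons}. We write $[h]$ for the polygon containing $h$. A polygon $\{h,\bar h\}$ with two angles is an \emph{edge}, and a polygon with one angle is a \emph{pin}. If $h$ is not in an edge, we set $\bar h=h$.

For $h$ at the vertex $\alpha$ put $\ell_h=\mu(\alpha)|\alpha|$. The angle $h$ is \emph{truncated} if $\ell_h=1$, and a \emph{leaf} is an edge with a truncated angle. A \emph{Brauer configuration} is a connected configuration without pins in which truncated angles occur only in edges.
\end{definition}

The algebra $A_\Gamma$ of a Brauer configuration $\Gamma$ has an idempotent $e_V$ for each polygon $V$ and an arrow $a_h\colon[h]\to[\sigma h]$ for each angle $h$. Let $p_{h,l}=a_ha_{\sigma h}\cdots a_{\sigma^{l-1}h}$. We say that this path \emph{ends at} $\sigma^lh$. The relations are
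\[
a_ha_g=0\quad(g\neq\sigma h),\qquad p_{h,\ell_h}=p_{g,\ell_g}\quad([h]=[g]).
\]
For $h\in V$ we write $s_V=p_{h,\ell_h}$. The projective module $P_V=e_VA_\Gamma$ has a basis consisting of $e_V$, $s_V$ and the $p_{h,l}$ with $h\in V$ and $0<l<\ell_h$. We denote its top by $S_V$. By \cite[Theorem 4.1]{GS1}, the algebras $A_\Gamma$, among which we count $K[x]/(x^2)$, are exactly the basic indecomposable non-simple symmetric special multiserial algebras.

\begin{definition}
Let $\Gamma$ be a Brauer configuration, and consider the graph formed by all its vertices and edges. A component of this graph is a \emph{finite arm} if it is a tree, all its multiplicities are $1$, and its vertices carry exactly one angle which is not in an edge. A \emph{fork} is a triangle two of whose angles, the \emph{tines}, lie on finite arms with one edge. Its third angle is the \emph{stem}. If all three angles qualify as tines, we choose two.

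The configuration $\Gamma^\circ$ is obtained by replacing each fork, together with these two arms, by an edge $\{g,\bar g\}$. Here $g$ is the stem, and $\bar g$ lies at a new vertex of multiplicity $1$ which consists of $\bar g$ and a pin. The polygons with at least three angles, other than the forks, are the \emph{nodes}. Their angles are the \emph{legs}.
\end{definition}

The next two definitions apply to $\Gamma^\circ$, and to any configuration in which we regard all polygons with at least three angles as nodes.

\begin{definition}
A \emph{piece} is a component of the graph of vertices and edges, together with the pins and legs at its vertices. It is \emph{bipartite} if it has no pins and this graph is bipartite. In that case its vertices, and hence its legs, have a $2$-colouring which is unique up to exchanging the colours.

A \emph{face} is a cycle of the permutation $h\mapsto\sigma\bar h$. Its \emph{word} is the cyclic word obtained by writing $[h]$ for each leg $h$ and $\bullet$ for each other angle. Its \emph{perimeter} is the number of letters $\bullet$. For a leg $h$, let $h^\sharp$ be the next leg in its face, and let $\gap(h)$ be the number of letters $\bullet$ between $h$ and $h^\sharp$.

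Two configurations have the \emph{same profile} if there are bijections between their nodes and between their pieces such that corresponding pieces
\begin{enumerate}
\item have the same multiset of multiplicities and the same number of pins,
\item are both bipartite or both not bipartite, and
\item have the same multiset of words, where in the bipartite case the legs in the words are coloured, using a suitable colouring of each piece.
\end{enumerate}
\end{definition}

\begin{definition}
Suppose that integers $k_V$, one for each node, satisfy
\begin{equation}\label{eq-rot}
\gap(h)+k_{[h^\sharp]}-k_{[h]}\ge0\quad\text{for every leg }h.
\end{equation}
The \emph{rotation by $k$} moves each leg of $V$ forward along its face past $k_V$ letters $\bullet$. Edges, pins, and legs in faces of perimeter $0$ stay in place. The new gaps are the numbers in \eqref{eq-rot}.
\end{definition}

Note that a configuration has only finitely many rotations.

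Call a vertex a \emph{square} if it has multiplicity $2$ and consists of one leg. Call it \emph{hyperbolic} if it has multiplicity $1$ and consists of two legs of the same node. The arrows given by such vertices at a node $V$ span a space with a non-degenerate symmetric bilinear form, defined by $xy=(x,y)s_V$, and the algebra depends only on the isometry class of this form. So a hyperbolic vertex may be replaced by two squares without changing the algebra, unless $\operatorname{char}K=2$ and the node has no square. We say that $\Gamma$ is \emph{standard} if this has been done wherever possible.

The following is our main result.

\begin{thm}\label{thm-main}
Let $\Gamma$ and $\Gamma'$ be standard Brauer configurations, neither consisting of a single edge. The following are equivalent.
\begin{enumerate}
\item $A_\Gamma$ and $A_{\Gamma'}$ are derived equivalent.
\item $A_\Gamma$ and $A_{\Gamma'}$ are stably equivalent of Morita type.
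\item $\Gamma^\circ$ has the same profile as a rotation of $\Gamma'^\circ$.
\end{enumerate}
\end{thm}

This contains Theorem B. It also gives Theorem A, except when one configuration is a single edge. In that case all almost split sequences have at most two non-projective middle terms \cite{BR}. Hence both algebras are Brauer graph algebras, and \cite[Theorem 1.1]{LCLX} applies.

\begin{example}
Take two edges $\{a,\bar a\}$ and $\{b,\bar b\}$ and a triangle $V=\{h_1,h_2,h_3\}$. Let $h_3$ form a vertex of multiplicity $3$. Let the other vertices have multiplicity $1$ and be
\[
(h_1,a,h_2,b),\ (\bar a,\bar b)\ \text{ in }\Gamma,\qquad
(h_1,a,b),\ (\bar a,\bar b,h_2)\ \text{ in }\Gamma'.
\]
In both cases the piece containing the edges has two faces with word $V{\bullet}{\bullet}$. The legs $h_1$ and $h_2$ have the same colour in $\Gamma$, and different colours in every rotation of $\Gamma'$. So the algebras are not stably equivalent of Morita type. If we attach a fork to each, with its stem directly after $h_1$, then the colourings disappear and the algebras become derived equivalent.
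\end{example}

\section{Graded configurations and derived equivalences}\label{sec-derived}

In this section we construct the equivalences in Theorem~\ref{thm-main}. As in \cite{OZ}, we pass through graded algebras. Our move slides a single angle, whereas the moves of \cite{Ka,AZh,So} slide whole polygons. Pins play the role of the skew edges in \cite{So}.

A \emph{grading} of a configuration $\Gamma$ is an integer-valued function $\gamma$ on its angles. We take one \emph{object} for each polygon which is not a pin, and two objects for each pin. A \emph{port} is a pair $(P,x)$, where $P$ is an object and $x$ is an angle of its polygon. For $l\in\mathbb Z$ and ports $(P,x)$ and $(P',\sigma^lx)$, we take a symbol of degree $\gamma(\sigma^lx)-\gamma(x)$, called the path of length $l$ between them. Under concatenation at equal ports these paths form a basis of a graded algebra $Q$. It is a product, over the vertices $\alpha$, of matrix algebras over $K[z^{\pm1}]$, where $z$ is one full turn.

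Let $\Lambda\subset Q$ be spanned by the paths of positive length and the idempotents $e_P$, where $e_P$ is the sum of the paths of length $0$ at the ports of $P$. Let $t\colon Q\to K$ be given on the factor $\alpha$ by the coefficient of $z^{\mu(\alpha)}$ in the supertrace. Thus $t$ takes the value $(-1)^{\gamma(x)}$ on the closed path of length $\ell_x$ at $(P,x)$, and vanishes on all other paths. Set
\[
\Lambda^\perp=\{q\in Q\mid t(q\Lambda)=0\},\qquad A(\Gamma,\gamma)=\Lambda/\Lambda^\perp .
\]
The ideal $\Lambda^\perp$ is spanned by the paths of length greater than $\ell_x$, the paths of length $\ell_x$ between the two ports of a pin, and the signed differences of the closed paths of length $\ell_x$ at the ports of one object. We regard $A(\Gamma,\gamma)$ as a dg algebra with zero differential. For a Brauer configuration, comparing bases gives
\[
A(\Gamma,0)\cong A_\Gamma\cong A(\Gamma^\circ,0).
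\]
Under the second isomorphism the two leaves at a fork become the two objects of its pin. The use of $\Lambda$ follows the treatment of Brauer graph algebras as quotients of orders, see \cite{Ei}.

For an angle $x$ of an edge or pin, let $\delta(x)=\gamma(\bar x)-\gamma(x)$, and call $\delta(x)+1$ the \emph{cost} of $x$. We extend profiles to graded configurations as follows. The perimeter of a face is the sum of its costs, and $\gap(h)$ is $\gamma(h)-\gamma(h^\sharp)$ plus the sum of the costs between $h$ and $h^\sharp$. A face is recorded by its perimeter and its cyclic sequence of nodes and gaps. A piece is bipartite if it has no pins and there is a function $\kappa$ from its vertices to $\mathbb Z/2$ whose difference along each edge is the cost. The colour of a leg $h$ at $\alpha$ is then $\kappa(\alpha)+\gamma(h)$. For $\gamma=0$ these are the earlier definitions.

\begin{thm}\label{thm-suff}
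Graded configurations with the same profile have derived equivalent dg algebras. For every node $V$, the equivalence preserves the property of having one-dimensional cohomology, concentrated at $V$ in degree $0$.
\end{thm}

\begin{cor}\label{cor-rot}
Let $\Gamma''$ be the rotation of $\Gamma^\circ$ by $k$. There is a derived equivalence from $A(\Gamma'',0)$ to $A_\Gamma$ which sends $S_V$ to $S_V[-k_V]$ for every node $V$.
\end{cor}

\begin{proof}
Replacing $P_V$ by $P_V[-k_V]$ gives $\Gamma^\circ$ the grading which is $-k_V$ on the legs of $V$ and $0$ elsewhere. With this grading it has the profile of $\Gamma''$.
\end{proof}

Two changes of grading are harmless, and preserve the profile. Adding a constant on an edge or pin shifts the corresponding projective modules. Adding a constant on a vertex changes $t$ by a sign there, and this is undone by rescaling paths.

For the main move, suppose that $x=\sigma h$ lies in an edge or pin different from $[h]$. To \emph{slide $h$ along $x$} is to remove $h$ from its place, insert it directly after $\bar x$, and add the cost of $x$ to $\gamma(h)$. We also allow the inverse move. It is immediate from the definitions that slides preserve the profile.

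\begin{lemma}\label{lem-slide}
A slide induces a derived equivalence as in Theorem~\ref{thm-suff}.
\end{lemma}

\begin{proof}
Let $E$ be the sum of the projective $\Lambda$-modules at the objects of $[x]$. For an object $V$ of $[h]$, let $T_V$ be the cone of the map $a$ from a shifted copy of $E$ to $e_V\Lambda$ given by the paths of length $1$ starting at $(V,h)$. For every other object let $T_P=e_P\Lambda$, and put $T=\bigoplus T_P$. Primes refer to the configuration after the slide.

We first show that $H^*\End_\Lambda(T)\cong\Lambda'$. The complex $\End_\Lambda(T)$ is a double complex with two rows and two columns, and its differentials are left and right multiplication by $a$.

Left multiplication by $a$ has as its image the span of the paths of positive length starting at $(V,h)$. Its kernel is one copy of the span of the paths of positive length starting at $\bar x$. For a pin this is the antidiagonal copy. On what remains, right multiplication by $a$ cancels the paths of positive length ending at $(V,h)$ against those ending at $x$ in the copy of $E$. For a pin it cancels them against the diagonal copy.

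Let the new angle $h$ stand over the old angle $\bar x$, and let every other angle stand over itself. The cohomology then has the following basis: the identities of the $T_P$; for any two new ports, the old paths of positive length between the angles over which they stand; and the paths of length $0$ at $\bar x$ which give the new arrows from $\bar x$ to $h$. Over $Q$ the map $a$ splits, and $T\otimes Q$ is homotopy equivalent to a sum of shifted projectives, one for each new port. So $H^*\End_Q(T\otimes Q)=Q'$, and our basis maps, up to signs, onto the basis of $\Lambda'\subset Q'$. Supertraces are homotopy invariant, so $t$ induces $t'$.

Let $(-)^\vee$ denote the dual taken in each path length. The form $t$ gives an exact sequence of bimodules $0\to\Lambda^\perp\to Q\to\Lambda^\vee\to0$. Apply $\Hom(T,T\otimes-)$. The second map induces the surjection $Q'\to\Lambda'^\vee$ given by $t'$, so $\Hom(T,T\otimes\Lambda^\perp)$ has cohomology $\Lambda'^\perp$. Hence, with $A=\Lambda/\Lambda^\perp$,
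\[
H^*\End_A(T\otimes A)\cong\Lambda'/\Lambda'^\perp.
\]

Give the paths of length $1$ starting at $h$ weight $1$, those ending at $h$ weight $-1$, and the others weight $0$. The differential of $\End_A(T\otimes A)$ has weight $1$, and all its cohomology has weight $0$. The elements of negative weight and the cocycles of weight $0$ therefore span a dg subalgebra which is quasi-isomorphic both to $\End_A(T\otimes A)$ and to its cohomology. Since $T\otimes A$ is a compact generator, we obtain a derived equivalence \cite{Ke}. The assertion on nodes holds because $[x]$ is not a node.
\end{proof}

The argument below is a combinatorial form, relative to the legs, of the classification of line fields \cite{LP} used in \cite{OZ}.

\emph{Proof of Theorem~\ref{thm-suff}.} We bring each piece to a form which depends only on the profile. Legs never obstruct a slide, since legs standing in the way can be slid first.

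Choose a root vertex and a spanning tree. Sliding along the tree, we move all angles to the root, except that every other vertex remains at the end of a pendant edge. Number the faces $F_0,F_1,\dots$. For $j=1,2,\dots$ in turn, choose a loop, other than those already used, with exactly one of its angles in $F_j$. Slide its other angle along the rest of $F_j$. The face is then enclosed by a block $c_jw_j\bar c_j$, where $w_j$ is its sequence of legs.

Each remaining loop has both angles in $F_0$, so it crosses another loop. Sliding everything between two crossing loops out along their four sides gives a \emph{handle} $ab\bar a\bar b$. In the end the root is a succession of \emph{blocks}, namely handles, blocks $c_jw_j\bar c_j$, pendant edges and pins, together with the legs of $F_0$. A block can be slid as a whole along $F_0$. So we may put the blocks in a prescribed order, followed by the legs of $F_0$. We may also prescribe which leg of each face comes first.

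The number of handles is determined by the profile, because the perimeters add up to twice the number of edges plus the number of pins. The perimeter $\omega_j$ of $F_j$ determines $\delta(c_j)$. The gaps determine $\gamma$ on the legs of $F_j$ from its value $\gamma_j$ on the first leg. Thus the remaining parameters are a pair $(\delta(a),\delta(b))$ for each handle, and the $\gamma_j$ up to a common constant. The cost of passing a whole block is $4$, $2-\omega_j$, $2$ or $1$, respectively.

Write the root as $ab\bar a\bar bR$. Sliding $b$ along $\bar a$ reproduces this word and adds $\delta(a)-1$ to $\delta(b)$. Sliding $\bar bR$ along $a$ also reproduces it, adds $\delta(a)+1$ to $\delta(b)$, and changes all $\gamma_j$ equally. The same holds with the two loops exchanged. So each handle can be brought to $(1,1)$ or to $(0,0)$, and to $(0,0)$ as soon as one entry is even.

Let $j\ge1$. Sliding the legs of $F_j$ once around $F_j$ changes $\gamma_j$ by $\omega_j$. Sliding everything else past $c_jw_j\bar c_j$ changes $\gamma_j$ by $\omega_j-2$ relative to the others. Hence $\gamma_j$ can be changed by $2$, and by $1$ if $\omega_j$ is odd.

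If the piece is bipartite, then all handles are of type $(1,1)$ and the colours determine the parities of the $\gamma_j$ up to a common constant. So we are done. Otherwise we show that all handles can be brought to $(0,0)$, and then that the parity of each $\gamma_j$ with $j\geq 1$ and $\omega_j$ even can be changed.

Suppose first that some block $Z$ has odd cost. Move $Z$ next to the angle $b$ of a handle, or next to $c_jw_j\bar c_j$. Slide that angle or block past $Z$, and move $Z$ back. This changes the required parity.

If there is no such block, then some handle $Z=ab\bar a\bar b$ is of type $(0,0)$, so $a$ has odd cost. Given another handle, move $Z$ into it to obtain $a'b'Z\bar a'\bar b'$. Slide $b'$ along $a$ and then $\bar b$ along $\bar a'$. The result is $a'(\bar bab\bar a)b'\bar a'\bar b'$, with the parity of $\delta(b')$ changed and $\delta(a)$ unchanged, and we move the inner handle out again. Finally, place $c_jw_j\bar c_j$ directly before $Z$, slide it along $a$, and slide $\bar b$ backwards past it. This changes the parity of $\gamma_j$ and no other parity. \hfill$\Box$

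\section{Irreducible maps over Brauer configuration algebras}\label{sec-irr}

In this section we determine the cones of certain irreducible maps. Let $A=A_\Gamma$, and assume that $A\not\cong K[x]/(x^2)$. We work in the stable category, with $\Sigma=\Omega^{-1}$, $\tau=\Omega^2$ and Serre functor $\Omega$. The \emph{shifts} of $X$ are the $\Sigma^nX$, $n\in\mathbb Z$. We take modules without projective summands, so that stable maps induce well-defined maps on tops and socles.

Let $\theta X$ be the middle term of the almost split triangle starting at $X$, and extend $\theta$ additively. Let $\md X$ be the number of indecomposable summands of $\theta X$. In forming the tree class of a component we count multiple arrows separately, so a vertex over $X$ has $\md X$ neighbours. An irreducible map between indecomposables gives an edge of this tree, and removing the edge leaves two \emph{sides}. A side is \emph{short} if it is a finite path attached at one of its ends. The map is \emph{deep} if neither side is short. The \emph{fibre} of a map $f$ is the object $M$ in a triangle $M\to X\xrightarrow{f}Y\to\Sigma M$.

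The \emph{hook} $U_h=a_hA$ is uniserial of length $\ell_h$, with top $S_{[\sigma h]}$ and socle $S_{[h]}$. If $[\sigma h]$ is an edge, then $\Omega U_h\cong U_{\overline{\sigma h}}$. Directly from the relations,
\begin{equation}\label{eq-hom}
\Hom(U_h,Y)=\{y\in Ye_{[\sigma h]}\mid ya_k=0\text{ for }k\ne\sigma h\}/Ya_h .
\end{equation}
For non-truncated $h$ let $E_h=U_h/\soc U_h$, so that $\rad U_h\cong E_{\sigma h}$. The almost split sequence containing $P_V$, see \cite[Chapter V]{ARS}, gives the triangle
\[
\Omega S_V\xrightarrow{(q_h)}\bigoplus E_h\xrightarrow{(i_h)}\Sigma S_V\longrightarrow S_V,
\]
where $h$ runs over the non-truncated angles of $V$. Both $i_h$ and $\Sigma q_{\sigma h}$ have fibre $U_h$.

\begin{definition}
A \emph{twisted hook} at a non-truncated angle $h$ is a module $xA$ with
\[
x=a_h+\sum\lambda_{k}\,p_{k,\ell_{k}-1},\qquad\lambda_k\in K.
\]
Here $k$ runs over those non-truncated angles of $[h]$, other than $h$, for which the path ends at an angle of $[\sigma h]$ other than $\sigma h$.
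\end{definition}

If $[h]$ or $[\sigma h]$ is a leaf, then $U_h$ is the only twisted hook at $h$.

\begin{thm}\label{thm-deep}
The fibre of a deep irreducible map is a shift of a twisted hook at an angle which does not lie at the vertex of a tine.
\end{thm}

The proof needs some preparation. For $\chi\colon M\to Y$, let $\gen\chi\subseteq\Hom(M,-)$ be the subfunctor of maps factoring through $\chi$. A subfunctor is \emph{local} if it has a simple top. It is a \emph{waist} if it is comparable with every subfunctor. Part (1) below is the usual factorization property of irreducible maps \cite[Chapter V]{ARS}.

\begin{lemma}\label{lem-waist}
Let $M\xrightarrow{\varphi}B\xrightarrow{f}C\to\Sigma M$ be a triangle in which $f$ is a radical map.
\begin{enumerate}
\item If $f$ is irreducible, then $\gen\varphi$ is a waist, called the waist of $f$.
\item We have $\rad\gen\varphi=\gen{\varphi'}$ for a triangle $M\xrightarrow{\varphi'}B'\to C'\to\Sigma M$ of the same kind, where
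\[
B'\oplus C_0\cong\theta B,\qquad C'\cong\tau^{-1}B\oplus C_1,\qquad C\cong C_0\oplus C_1 .
\]
If $B$ is indecomposable and $f$ is irreducible, then $C_1=0$, and $B'\to\tau^{-1}B$ is the complementary component of the almost split triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the homotopy pushout of $\varphi$ and a map $\chi\colon M\to Y$. Then $f$ factors as $B\to Z\to C$. If the first map is a section, then $\varphi\in\gen\chi$. If the second is a retraction, then $Y\to Z$ is a section and $\chi\in\gen\varphi$.

(2) The radical is generated by $M\to B\to\theta B$. Since $f$ factors through $\theta B$, the octahedral axiom shows that this map has cone $C\oplus\tau^{-1}B$. Now cancel a maximal invertible component of $\theta B\to C\oplus\tau^{-1}B$. Its target $C_0$ is a summand of $C$, because $\theta B\to\tau^{-1}B$ is radical.
\end{proof}

In this lemma the top of $\gen\varphi$ is the sum of the simple functors at the summands of $B$.

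\begin{lemma}\label{lem-twist}
Let $h$ be non-truncated and $g=\sigma h$. The twisted hooks at $h$ are exactly the fibres of the irreducible maps $i_h+\sum_{k\ne h}i_k\kappa_k$, where $\kappa_k\colon E_h\to E_k$. They are also exactly the fibres of the irreducible maps $\Sigma(q_g+\sum_{k\ne g}\kappa_kq_k)$, where $\kappa_k\colon E_k\to E_g$.
\end{lemma}

\begin{proof}
The fibre of a map of the first kind is $xA$, with $x=a_h+\sum\kappa_k(a_h)$. This element satisfies
\begin{equation}\label{eq-x}
xa_{g'}\in\soc A\quad\text{for all }g'\ne g.
\end{equation}
So each term of $x$ either ends at $g$, or lies in the socle, or is a multiple of some $p_{k,\ell_k-1}$. An automorphism of $P_{[h]}$ removes the terms of the first two kinds other than $a_h$. Hence $xA$ is a twisted hook. Conversely, each term $\lambda_kp_{k,\ell_k-1}$ comes from a map $E_h\to\soc E_k$.

A twisted hook $M$ is uniserial, and the map $\rad P_{[g]}\to\rad M$ given by $x$ induces an isomorphism on the summand $E_g$ of $\rad P_{[g]}/\soc P_{[g]}$. So $M$ is the fibre of a map of the second kind. The converse follows by applying this to $A^{\mathrm{op}}$.
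\end{proof}

Thus a twisted hook $M$ has two local waists
\[
\Top M=\gen{M\to\tp M}\ \subseteq\ \Soc M=\gen{M\to M/\soc M}.
\]

Let $\cW=\gen\varphi$ be the waist of an irreducible map with fibre $M$. A non-zero map from $\Omega^nM$ to a simple module factors through another such map only if the two are proportional. Hence $\cW$ contains either all maps $M\to\Sigma^nS$ with $S$ simple, or no non-zero one. We put $\varepsilon_n=+$ or $\varepsilon_n=-$ accordingly. Thus $\Omega^n\varphi$ is injective or zero on tops according to $\varepsilon_n$, and injective or zero on socles according to $\varepsilon_{n-1}$. These signs record whether the syzygies of the irreducible map are surjective or injective, a question studied in \cite{GZ}. The counting in part (1) below goes back to \cite{Rin}.

\begin{prop}\label{prop-signs}
Let $f\colon X\to Y$ be a deep irreducible map with fibre $M$, and suppose that no shift of $X$ is simple.
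\begin{enumerate}
\item We have $\varepsilon_n=+$ for infinitely many $n>0$, and $\varepsilon_n=-$ for infinitely many $n<0$.
\item If $\Omega^nM$ is simple, then it belongs to a leaf, and $\varepsilon_{n-1}=+$.
\item If $(\varepsilon_{n-1},\varepsilon_n)=(-,+)$, then $\Omega^nM$ is a twisted hook at an angle $h$ with $\ell_h\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $b_n(Z)$ be the length of $\tp\Omega^nZ$, so that $b_n(\theta Z)\le b_n(Z)+b_{n-2}(Z)$. Suppose that $\varepsilon_n=-$ for all $n\ge n_0$. Starting from $B_0=X$, Lemma~\ref{lem-waist} gives irreducible maps $B_j\to\tau^{-1}B_{j-1}$ with waist $\rad^j\cW$, as long as $B_{j-1}$ is indecomposable and $B_j\neq0$. Their signs are again $-$ for $n\ge n_0$. The long exact sequence therefore gives
\[
b_n(B_j)<b_n(\tau^{-1}B_{j-1})=b_{n-2}(B_{j-1})\qquad(n>n_0).
\]
Suppose that $B_j$ has two indecomposable summands $B'$ and $B''$. Since $\tau^{-1}B_{j-1}$ is a summand of both $\theta B'$ and $\theta B''$, we get $b_n(B')<b_{n-2}(B'')$ and $b_n(B'')<b_{n-2}(B')$ for all $n>n_0$. This is impossible. So each $B_j$ is indecomposable or zero, and $b_{n+2j}(B_j)$ strictly decreases with $j$. Hence the side of $X$ is short, a contradiction. The second assertion is dual.

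In (2) and (3) we may assume that $n=0$.

(2) Let $M=S_V$. Since $\varphi\ne0$, we have $\varepsilon_{-1}=+$. Suppose that $V$ is not a leaf. If $\varphi$ extends to $U_h$ for every $h\in V$, then it extends to $\rad P_V$. Every map out of $\rad P_V$ which is not a section kills the socle. So $X\cong\Omega S_V$, which is excluded. Hence the inclusion $S_V\to U_h$ lies in $\cW$ for some $h$.

For $g\neq h$ in $V$, the composite $U_{\sigma^{-1}g}\to S_V\to U_h$ is non-zero by \eqref{eq-hom}. So $\cW\not\subseteq\gen{\Sigma q_g}$, and therefore $\Sigma q_g\in\cW$. Then $\cW\not\subseteq\gen{\Sigma q_h}$, so $\Sigma q_h\in\cW$ as well. Thus the local functor $\cW$ contains the radical of $\Hom(S_V,-)$, which is not local. It follows that $X\cong S_V$, which is excluded.

(3) Here $\varphi$ kills the socle and is injective on the top. Let $I$ be the injective hull of $M$. The inclusion $M\to\rad I$ is not in $\cW$, so $\varphi$ factors through it, and hence through $\rad I/\soc I$. This module is a sum of modules $E_h$. Since $\cW$ is a local waist, $\varphi$ factors through a single component $M\to E_h$. So $M$ has a simple top and maps onto $E_h$. Dually, since $Y$ is indecomposable, $M$ has a simple socle.

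Put $W=[h]$ and $g=\sigma h$. Then $M=xA\subset P_W$, with $x\in Ae_{[g]}$, and we may assume that the component of $x$ in $E_h$ is $a_h$. The element $y=\varphi(x)$ lies outside $\rad X$ and is killed by all arrows except $a_g$.

Let $\pi_k\colon M\to E_k$ be another component. We claim that $\pi_k\in\cW$. Otherwise $\varphi$ factors through $\pi_k$, and then $y$ is congruent modulo $\rad X$ to an element $y'$ with $y'a_g=0$. Write $y-y'=\sum_jc_ja_j$. Then $y-c_ha_h$ is killed by all arrows and lies outside $\rad X$. So $X$ is simple, which proves the claim.

Thus $\pi_k$ is the sum of a homomorphism factoring through $\varphi$ and one factoring through $P_W$. Evaluating at $xa_{g'}$ for $g'\neq g$ gives $\pi_k(xa_{g'})=z_kxa_{g'}$ with $z_k\in E_k$. Summing over $k$, we obtain $z\in\rad(e_WAe_W)$ with $(1-z)xa_{g'}\in\soc A$. Hence \eqref{eq-x} holds and $M$ is a twisted hook. If $\ell_h=2$, then $E_h$ is simple and $y\in\soc X$, which is impossible.
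\end{proof}

\emph{Proof of Theorem~\ref{thm-deep}.} If no shift of the source is simple, apply parts (1) and (3) of Proposition~\ref{prop-signs}, noting that $\ell_h=2$ at the vertex of a tine. Otherwise apply Lemma~\ref{lem-twist}, noting that $q_g$ is not deep if $g$ lies at the vertex of a tine. \hfill$\Box$

\section{Stable equivalences preserve nodes}\label{sec-nodes}

In this section we characterize the simple modules at the nodes inside the stable category.

Let $h$ be an angle of a polygon which is not a leaf. Let $r_h$ be the number of leaves directly following $h$ at its vertex, and put $h^+=\sigma^{r_h+1}h$. We call $h$ \emph{regular} if its vertex is not on a finite arm. We call $\Gamma$ \emph{tidy} if every finite arm is a path attached at one of its ends, and $r_h\le\ell_h-2$ for all regular $h$.

If this inequality fails, then $[h]$ is an edge, the vertex of $h$ has multiplicity $1$, and all its other angles lie in leaves. Moving these leaves next to $\bar h$ preserves the profile and turns $[h]$ into a leaf. Straightening a finite arm also preserves the profile. So by Theorem~\ref{thm-suff} we may replace any Brauer configuration by a tidy one, keeping the simple modules at the nodes. \emph{In this section all Brauer configurations are tidy.}

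Call an indecomposable $X$ \emph{essential} if $\md X\ge3$, some irreducible map starting at $X$ is deep, and $X$ does not have exactly three neighbours of which two are end points of the tree. The following is Theorem C.

\begin{thm}\label{thm-essential}
Every essential module is a shift of $S_V$ for a node $V$.
\end{thm}

\begin{cor}\label{cor-nodes}
Let $F$ be a triangle equivalence from the stable category of $A_\Gamma$ to that of $A_{\Gamma'}$. Then there are a bijection $V\mapsto V'$ between the nodes and integers $k_V$ such that $FS_V\cong\Omega^{k_V}S_{V'}$ and $k$ defines a rotation of $\Gamma'^\circ$.
\end{cor}

We prove both after four lemmas. Call a functor $\cG$ \emph{small} if $\sum_{n\in\mathbb Z}\dim\cG(\Omega^nY)$ is finite for every indecomposable $Y$ which is not $\Omega$-periodic.

Let $M$ be a twisted hook at a regular angle $h$, and write $r=r_h$ and $g=h^+$. If $r>0$, then $M=U_h$ and $\Omega^{2r}M\cong U_{\sigma^{-1}g}$. In every case $\Omega^{2r}M$ is a twisted hook with top $S_{[g]}$, so we have a local waist
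\[
\Top^+M=\gen{M\to\Sigma^{2r}S_{[g]}}.
\]
For a non-truncated angle $k$, let $u_k(Y)$ be the rank of the restriction map $\Hom(U_k,Y)\to\Hom(\soc U_k,Y)$. Let $t_g(Y)$ be the dimension of the image in $\tp Y$ of the elements of $Ye_{[g]}$ killed by all arrows except $a_g$.

\begin{lemma}\label{lem-small}
We have $\Top^+M\subseteq\Soc M$, and the quotient is small. Moreover,
\begin{gather}
u_h(Y)\le t_g(\Omega^{2r}Y),\label{eq-1}\\
t_g(Y)\le u_k(\Omega Y)\quad\text{for }k\in[g],\ k\ne g,\label{eq-2}\\
t_g(Y)\le u_g(\Omega^3Y)\quad\text{if $[g]$ has at least three angles.}\label{eq-3}
\end{gather}
\end{lemma}

\begin{proof}
The inclusion is clear if $r=0$. Let $r>0$, and write $\ell=\ell_h$ and $P=P_{[\sigma h]}$, so that $U_h=P/\soc P$. We claim that, for $1\le j<\ell$, the functor $\Omega^2$ takes the inclusion $\rad^jU_h\to U_h$ to a map with image in $\rad^{j-1}U_{\sigma h}$.

Put $k=\sigma^{j+1}h$. The module $\Omega\rad^jU_h$ is generated by $p_{k,\ell-j}$ and the other arrows starting at $[k]$. Under the map to $\Omega U_h=\soc P$, the first element goes to a generator and the others go to zero. So the image of the next syzygy consists of elements $z\in P$ such that $p_{k,\ell-j}z$ lies in the submodule generated by the other arrows. Such $z$ lie in $\rad^jP=\rad^{j-1}U_{\sigma h}$, as claimed.

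Apply this to the $r$ leaves in turn, starting with $j=\ell-1$. Since $r\le\ell-2$, the functor $\Omega^{2r}$ takes the inclusion $\soc U_h\to U_h$ to a map which is not surjective. So the generator of $\Top^+M$ vanishes on $\soc M$, which means that it lies in $\Soc M$.

Let $M=U_h$ and $\cG=\Soc M/\Top^+M$. The subspace $(\Soc M)(Y)$ has codimension $u_h(Y)$. If a map $\chi$ is not in the waist $\Top^+M$, then $\gen\chi$ contains this waist, so $\Omega^{2r}\chi$ is non-zero on the top. Hence
\begin{equation}\label{eq-4}
u_h(Y)+\dim\cG(Y)\le t_g(\Omega^{2r}Y),
\end{equation}
which contains \eqref{eq-1}.

Take elements $y_i$ as in the definition of $t_g(Y)$, independent in the top, and lift them to elements $\tilde y_i$ of the projective cover. For $k\ne g$ in $[g]$, the $\tilde y_ia_k$ generate a direct sum of copies of $U_k$ in $\Omega Y$. This proves \eqref{eq-2}, and it uses only that $y_ia_k=0$.

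Now let $k_1$ and $k_2$ be two such angles. Lift $\tilde y_ia_{k_j}$ to an element $z_{ij}$ of the projective cover $P'$ of $\Omega Y$, and put $p_j=p_{\sigma k_j,\ell_{k_j}-1}$. The elements $z_i=z_{i1}p_1-z_{i2}p_2$ lie in $\Omega^2Y$ and are killed by $a_g$. Suppose that $\sum c_iz_i\in\rad\Omega^2Y$. Decomposing $\rad P'/\soc P'$ according to the last arrow of a path shows that $\sum c_iz_{i1}p_1\in\Omega^2Y$. But its image in $\Omega Y$ is $\sum c_i\tilde y_is_{[g]}$, so all $c_i$ vanish. Thus the $z_i$ are independent in the top, and the argument for \eqref{eq-2}, applied to them, gives \eqref{eq-3}.

The map $h\mapsto\overline{h^+}$ permutes the regular angles. Combining \eqref{eq-1}--\eqref{eq-4} along the cycle of $h$, we find $N>0$ such that
\[
u_h(Y)+\dim\cG(Y)\le u_h(\Omega^NY)\quad\text{for all }Y.
\]
Therefore $\sum_{n\le0}\dim\cG(\Omega^nY)$ is finite.

Under Serre duality, the annihilator of $\gen\chi$ is generated, up to shift, by the fibre map of $\chi$. So the dual of $\cG$ is, up to shift, the subquotient of $\Hom(-,M)$ between the subfunctors generated by $\soc M$ and by $\Sigma^{2r}\rad\Omega^{2r}M$. This is a functor of the same form as $\cG$ for the tidy configuration of $A^{\mathrm{op}}$. Hence the sum over $n\ge0$ is finite as well.

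Finally, let $M$ be any twisted hook with $r=0$, and let $Y\not\cong S_{[g]}$ be indecomposable. Then $(\Top M)(Y)$ consists of the maps which are zero on the top. So $(\Soc M/\Top M)(Y)$ is the image of $\Hom(E_h,Y)$ in $\tp Y$, and this does not depend on the twisting.
\end{proof}

\begin{lemma}\label{lem-orbits}
If $W$ has a regular angle and $V$ is not a leaf, then $\Omega^nS_W\not\cong S_V$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Put $Y_j=\Omega^jS_W$, and suppose that $Y_n\cong S_V$. We have $u_h(Y_1)\ne0$ for $h\in W$. By \eqref{eq-1}--\eqref{eq-3}, there are an integer $m$ and a regular angle $h$ with $u_h(Y_m)\ne0$ and $m\le n\le m+2r_h+2$.

For $0\le j<2r_h$ the top of $\Omega^jU_h$ belongs to a leaf. So if $n\le m+2r_h$, then every map from $U_h$ to $Y_m=\Sigma^{n-m}S_V$ lies in $\Top^+U_h\subseteq\Soc U_h$. This contradicts $u_h(Y_m)\neq0$. Otherwise $Y_{m+2r_h+1}$ is $S_V$ or $P_V/\soc P_V$. By \eqref{eq-1} and \eqref{eq-2}, it contains a hook of length at least $2$. But neither module does, since $V$ is not a leaf.
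\end{proof}

\begin{lemma}\label{lem-walk}
Let $M$ be a twisted hook at a regular angle $h$.
\begin{enumerate}
\item For the map $i_h$, the side of $E_h$ is not short.
\item If $h$ is a leg, then $M$ is the fibre of an irreducible map from $\Sigma^{\gap(h)}S_{[h^\sharp]}$ to an indecomposable, whose waist $\cN$ is contained in $\Soc M$ with small quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=r_h$ and $g=h^+$. If $[g]$ is an edge, then Lemmas~\ref{lem-waist} and \ref{lem-twist} show that $\Omega^{2r+1}M$ is a twisted hook at $\bar g$, and that its waist $\Soc$ corresponds to $\rad\Top^+M$.

Suppose that $[g]$ is a fork, with simple module $S$ and tines $k,k'$, and put $E=E_k\oplus E_{k'}$. Then $\theta E=\Sigma S\oplus\Sigma S$. Starting from $\Omega S\to E_g$, three applications of Lemma~\ref{lem-waist}(2) give the irreducible maps
\[
E\to\Sigma S,\qquad\Sigma S\to\Sigma^2E,\qquad\Sigma^2E_g\to\Sigma^3S.
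\]
In the second step one copy of $\Sigma S$ cancels and the antidiagonal copy remains. So $\Omega^{2r+3}M$ is a twisted hook at $g$, and its waist $\Soc$ corresponds to $\rad^3\Top^+M$.

In this way we follow the face of $h$ until we reach a node, or indefinitely. The accumulated shift is the number of letters $\bullet$ passed in $\Gamma^\circ$. With Lemma~\ref{lem-small} this proves (2).

It also shows that $\Soc M$ either has infinite length, or has a composition factor at a module $Z$ with $\md Z\ge3$. If the side of $E_h$ were short, then by Lemma~\ref{lem-waist} the radical layers of $\Soc M$ would run once along this side and then stop. This proves (1).
\end{proof}

If $h$ is the angle by which a finite arm is attached, then the side of $E_h$ consists of the simple modules on the arm, so it is short. It follows that $S_V$ is essential exactly when $V$ is a node with a regular leg.

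\begin{lemma}\label{lem-growth}
Let $X$ be essential, and let $X\to Y$ be an irreducible map to an indecomposable, with fibre $M$ and waist $\cW$. Then $M$ is not periodic. If $\cN\subseteq\cW$ is a local waist and $\cW/\cN$ is small, then $\cN=\cW$.
\end{lemma}

\begin{proof}
A component containing a periodic module has tree class $A_\infty$ or a Dynkin diagram \cite{HPR}. So the component of $X$ contains no periodic module.

We construct a $\tau$-invariant function $v$ from the indecomposables to $[0,1]$, supported on finitely many $\tau$-orbits of this component, whose additive extension satisfies
\[
v(X)=1,\qquad v(\theta X)>2,\qquad v(\theta Z)\ge2v(Z)\text{ for all }Z.
\]
On the tree, follow each branch from $X$ through its vertices of valency two. If the branch stops at an end point at distance $p-1$, put $v=1-j/p$ at distance $j$. If it continues for ever, put $v=\max(1-j/7,0)$. If it reaches a vertex of valency at least three, put $v=1$ up to and including this vertex, and $v=1/2$ on two further neighbours of it. Put $v=0$ elsewhere. The strict inequality holds since $X$ is essential and $\frac12+\frac23+\frac67>2$. Now take the maximum over the vertices lying over each $\tau$-orbit. This preserves the inequalities.

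Suppose that $M$ has period $p$. As in \cite{We}, the function $d(Z)=\sum_{i=1}^p\dim\Hom(\Omega^iM,Z)$ is $\tau$-invariant and satisfies $d(\theta Z)\le2d(Z)$. Also $d(X)>0$. Summing over the $\tau$-orbits in the component gives the contradiction
\[
0\le\sum v(Z)\bigl(2d(Z)-d(\theta Z)\bigr)=\sum d(Z)\bigl(2v(Z)-v(\theta Z)\bigr)<0.
\]

Let $M\to B_j\to C_j$ be the triangle which Lemma~\ref{lem-waist} gives for $\rad^j\cW$. Then $v(B_1)-v(C_1)=v(\theta X)-v(Y)-1>0$, and
\[
v(B_{j+1})-v(C_{j+1})\ge v(B_j)-v(C_j),\qquad v(C_{j+1})\ge v(B_j).
\]
Hence $v(B_j)>1$ for all $j\ge1$. So $\rad^j\cW$ is not local for $j\ge1$, and $\cW/\bigcap_j\rad^j\cW$ is not small. Thus there is a largest $j$ with $\cN\subseteq\rad^j\cW$. Since $\cN$ is a waist, it contains $\rad^{j+1}\cW$ and is comparable with every subfunctor of the semisimple layer. It therefore equals $\rad^j\cW$. As $\cN$ is local, $j=0$.
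\end{proof}

\emph{Proof of Theorem~\ref{thm-essential}.} It suffices to show that an essential $X$ has a simple shift. Suppose not, and take a deep irreducible map $X\to Y$, with fibre $M$ and waist $\cW$. Call $n$ \emph{clear} if neither $\Omega^nM$ nor $\Omega^{n+1}M$ is simple. Since $M$ is not periodic, almost all integers are clear. By Proposition~\ref{prop-signs}(1) there are consecutive clear integers $n<n'$ with $\varepsilon_n=-$ and $\varepsilon_{n'}=+$. After a shift we may assume that $n=-1$.

We have $\varepsilon_0=+$, either because $n'=0$ or because $\Omega M$ is simple. So $M$ is a twisted hook at an angle $h$ with $\ell_h\ge3$. The polygon $[h]$ is not a leaf, since $\Sigma M$ is not simple. On finite arms $\ell\le2$, so $h$ is regular. By Proposition~\ref{prop-signs}(2), the simple syzygies of $M$ up to the next clear integer are those of the $r_h$ leaves following $h$. Thus $n'=2r_h$.

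The two signs now say that $\Top^+M\subseteq\cW\subseteq\Soc M$. By Lemmas~\ref{lem-small} and \ref{lem-growth}, $\cW=\Top^+M$. Comparing tops, we see that $X$ is a shift of a simple module, a contradiction. \hfill$\Box$

\emph{Proof of Corollary~\ref{cor-nodes}.} Suppose first that a node $V$, say of $\Gamma$, has no regular leg. Then $A_\Gamma$ is the trivial extension of a hereditary algebra whose graph is a star. By \cite{Ta,Rin}, the shifts of $S_V$ are the only modules with at least three middle terms. By \cite{BR}, $\Gamma'$ is not a Brauer graph, so it has a polygon $V'$ with at least three angles. Then $S_{V'}$ is a shift of $FS_V$. So $V'$ is a node without regular legs, and hence is the only node of $\Gamma'$. Condition \eqref{eq-rot} holds trivially.

Otherwise the simple modules at all nodes are essential. Theorem~\ref{thm-essential} and Lemma~\ref{lem-orbits} then give the bijection and the integers $k_V$. Let $h'$ be a leg of a node $W'$, and let $V'=[h'^\sharp]$. If $h'$ is not regular, then $V'=W'$ and \eqref{eq-rot} holds for $h'$.

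Suppose that $h'$ is regular. By Lemmas~\ref{lem-twist} and \ref{lem-walk}(1), the fibre of $F^{-1}(i_{h'})$ is $\Sigma^{k_W}M$, where $M$ is a twisted hook at a regular leg $h$ of $W$. Applying Lemma~\ref{lem-walk}(2) over each of the two algebras gives two waists inside $\Soc M$, both with small quotient. They are comparable, so they are equal by Lemma~\ref{lem-growth}. Their tops give
\[
\Sigma^{k_W+\gap(h)}S_{[h^\sharp]}\cong\Sigma^{k_V+\gap(h')}S_V .
\]
By Lemma~\ref{lem-orbits}, $\gap(h')+k_V-k_W=\gap(h)\ge0$. \hfill$\Box$

\section{Configurations without nodes}\label{sec-pieces}

In this section we recover a single piece from its stable category. Let $\Delta$ be obtained by deleting the legs from a piece of some $\Gamma^\circ$ with at least one edge, and let $B=A(\Delta,0)$. We do not assume tidiness. Restoring the forks presents $B$ as a Brauer configuration algebra, unless $\Delta$ is one leaf with a pin. In that case $B$ is the algebra of a Brauer line with three edges.

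The \emph{corner} $h$ of $\Delta$ is the space between the angles $h$ and $\sigma h$. The next corner in its face is $\overline{\sigma h}$. The \emph{corner module} $N_h$ has as a basis the paths of lengths $1,\dots,\ell_h$ from $h$ to a port. Away from the pins this is the hook $U_h$. At the vertex of a pin, the two corner modules have length three, and the two simple modules of the pin form the top of one and the socle of the other. In all cases
\[
\Omega N_h\cong N_{\overline{\sigma h}}.
\]
Unless $B\cong K[x]/(x^2)$, the $N_h$ are pairwise non-isomorphic. So their $\Omega$-orbits correspond to the faces, and their periods are the perimeters.

\begin{thm}\label{thm-piece}
Let $F$ be a stable equivalence of Morita type between the algebras $B$ and $B'$ of $\Delta$ and $\Delta'$. Let $h\mapsto h'$ be an injective map from a set $\mathcal X$ of corners of $\Delta$ to the corners of $\Delta'$, with $FN_h\cong N_{h'}$. If $\mathcal X$ is empty, assume that $\Delta=\Gamma^\circ$ and $\Delta'=\Gamma'^\circ$ for Brauer configurations with more than one polygon.

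Then $\Delta$ and $\Delta'$ have the same multiplicities and the same number of pins, and both or neither are bipartite. Moreover, $h\mapsto h'$ extends to a bijection of corners which preserves the succession in faces and, in the bipartite case, the partition into colours.
\end{thm}

Let $n_0$, $n_1$ and $n_p$ be the numbers of vertices, edges and pins of $\Delta$. Let $b=1$ if $\Delta$ is bipartite, and $b=0$ otherwise. For Brauer graphs, the invariants in the next two lemmas were used in \cite{AZv,LCLX}.

\begin{lemma}\label{lem-inv}
The following are invariant under stable equivalence of Morita type:
\begin{enumerate}
\item the number $n_1+n_p-n_0+b$;
\item the multiset consisting of the multiplicities greater than $1$, together with one entry $2$ for each face of perimeter $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Cartan matrix has size $n_1+2n_p$. It equals $\sum_\alpha\mu(\alpha)v_\alpha v_\alpha^T+\sum_iw_iw_i^T$, where $v_\alpha$ counts the ports of each object at $\alpha$, and $w_i$ is the difference of the two objects of the $i$th pin. So its rank is $n_0-b+n_p$. The number in (1) is therefore the rank of the stable Grothendieck group.

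(2) Comparing coefficients in $za_h=a_hz$ shows that $Z(B)/\soc B$ has the following basis: the identity; the powers $z_\alpha^j$ with $0<j<\mu(\alpha)$, where $z_\alpha$ is the sum of the full turns at $\alpha$; and one closed path $p_{h,\ell_h-1}$ for each face of perimeter $1$. In this quotient the latter paths have square zero, and distinct generators annihilate each other. So the radical layers of the quotient determine the multiset.

It remains to show that this quotient is invariant. Identify $Z(B)$ with the ring of bimodule endomorphisms of $B$. Elements of the socle factor through $B/\rad B$, and hence through a sum of bimodules of the form $X\otimes_KY$. Conversely, suppose that $z$ factors through such a bimodule, and let $t$ be the symmetrizing form. Then $t(za)$ is the trace of $a$ composed with a module endomorphism of $Y$. This vanishes for $a\in\rad B$, so $z\in\soc B$. The class of these sums contains the projective bimodules and is preserved by transport along $F$. The claim follows.
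\end{proof}

Call $\Delta$ \emph{finite} if it is a tree and the number of pins plus the number of multiplicities greater than $1$ is at most one. Then $B$ is a Brauer tree algebra or, by Theorem~\ref{thm-suff}, is derived equivalent to the trivial extension of a hereditary algebra of type $D_{n_1+2}$. In both cases $B$ is representation-finite, and there are no deep maps.

If $\Delta$ is not finite, present $B$ by its Brauer configuration. Let $T$ be the image in $\Out^0(B)$ of the identity component of the group of automorphisms which rescale the arrows.

\begin{lemma}\label{lem-torus}
If $\Delta$ is not finite, then $B$ has deep irreducible maps. Suppose in addition that $\Delta$ is not a single edge with distinct ends. Then $T$ is a maximal torus, of rank $n_1-n_0+2$, and the corner modules are exactly the $T$-invariant shifts of fibres of deep irreducible maps.
\end{lemma}

We use the following theorem of Rouquier \cite{Ro}. A stable equivalence of Morita type between self-injective algebras induces an isomorphism of the algebraic groups $\Out^0$, compatible with their actions on the isomorphism classes of the stable categories.

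\begin{proof}
Suppose first that the Brauer configuration is tidy. As $\Delta$ is not finite, its only finite arms are those at the tines, and each face contains a regular angle $g$. By Lemma~\ref{lem-walk}(1), $q_g$ is deep. So in the tidy case every corner module is a shift of the fibre of a deep map. In particular deep maps always exist.

The rational characters of the rescaling group are the combinations of angles, modulo the differences of the elements $\mu(\alpha)\sum_{h\in\alpha}h$. Factoring out the inner automorphisms gives the stated rank. It also follows that, for non-truncated $h$, a different path $p$ parallel to $a_h$ can have the same weight only in one situation. The vertex of $h$ must have valency one, and $p$ must be a power of the full turn starting at another angle $k$ of $[h]$. The vertex of $k$ then has valency at least two.

Consider a torus of automorphisms containing the rescaling torus. It fixes the idempotents and preserves the weight spaces. So every arrow is an eigenvector, except that in the above situation we only obtain an eigenvector $a_h+\lambda p$. If $\lambda\neq0$, then $(a_h+\lambda p)a_k=\lambda pa_k\ne0$. So this vector and $p$ have the same eigenvalue, and $a_h$ is an eigenvector after all. Hence $T$ is maximal.

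Let $M$ be a twisted hook as in Theorem~\ref{thm-deep}. If it is not a hook, then $[h]$ is an edge and $M=(a_h+\lambda p)B$, where $\lambda\ne0$ and $p=p_{\bar h,\ell_{\bar h}-1}$ ends at an angle $k\ne\sigma h$. Every generator $y\in Me_{[k]}$ with $ya_k\in\soc M$ satisfies $ya_k=\lambda yp_{\sigma h,\ell_h-1}$. So $\lambda$ is an isomorphism invariant of $M$. By the above, $p$ and $a_h$ have different weights, so $M$ is not $T$-invariant.

Thus the $T$-invariant shifts of fibres of deep maps are corner modules. In the tidy case they are all the corner modules. By Rouquier's theorem and the conjugacy of maximal tori, the number of their $\Omega$-orbits does not change when we pass to a tidy configuration. Neither does the number of faces. So they are all the corner modules in general.
\end{proof}

\emph{Proof of Theorem~\ref{thm-piece}.} If one algebra is $K[x]/(x^2)$, then so is the other, and the assertion is clear. We exclude this case.

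Suppose that $\Delta$, say, is a single edge with distinct ends. Then $\mathcal X\neq\emptyset$, so $\Delta'$ has a face of perimeter $2$. The number in Lemma~\ref{lem-inv}(1) is zero. So $\Delta'$ is a tree with at most one pin, or has no pins and exactly one cycle, of odd length. Unless it is a tree without pins, all its perimeters are odd. Hence $\Delta'$ is a single edge with distinct ends, and Lemma~\ref{lem-inv}(2) gives the multiplicities.

Suppose next that one of $\Delta$, $\Delta'$ is finite. Then both are, by Lemma~\ref{lem-torus}, and each has one face. If $\mathcal X\ne\emptyset$, then the perimeters $2n_1+n_p$ agree, and this determines $n_1$ and $n_p$. If $\mathcal X=\emptyset$, then the stable Auslander--Reiten quiver determines them. Indeed, it is either $\mathbb ZA_{n_1\mu}/\tau^{n_1}$, or has tree class $D_{n_1+2}$ with $n_1\ge2$. Lemma~\ref{lem-inv}(2) again gives the multiplicities.

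In these two cases the map of corners extends because $F$ commutes with $\Omega$. It preserves colours because they alternate along the unique face.

In the remaining case Lemma~\ref{lem-torus} applies to both algebras. The torus $T'$ and the image of $T$ are maximal tori in the common stabilizer of the $N_{h'}$ with $h\in\mathcal X$. So they are conjugate in this stabilizer. After composing $F$ with an automorphism from it, we may assume that $F$ identifies $T$ with $T'$. Then $F$ gives a bijection of corners which extends the given map and preserves the succession in faces. In particular the perimeters agree.

Suppose that $\Delta$ is bipartite, with colours $c_h=\pm1$. By \eqref{eq-hom},
\[
\dim\Hom(N_{\sigma^{-1}g},Y)=\dim Ye_{[g]}-\rk_Ya_{\bar g}-\rk_Ya_{\sigma^{-1}g}.
\]
Hence $\sum_hc_h\dim\Hom(N_h,Y)=0$ for all $Y$. Transport the signs $c_h$ to $\Delta'$. They alternate along faces and satisfy the same relation. A simple module at a pin occurs in the top of exactly one corner module, so $\Delta'$ has no pins. Evaluating at the simple module of an edge $\{g,\bar g\}$ gives $c_{\sigma^{-1}\bar g}=-c_{\sigma^{-1}g}$, while alternation gives $c_{\bar g}=-c_{\sigma^{-1}g}$. So the signs are constant at vertices and opposite across edges. Thus $\Delta'$ is bipartite and colours are preserved.

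Now $b$, $n_1-n_0$ and $n_1+n_p-n_0+b$ agree for $\Delta$ and $\Delta'$, and so does the total perimeter $2n_1+n_p$. Hence $n_p$, $n_1$ and $n_0$ agree. The numbers of faces of perimeter $1$ agree, so Lemma~\ref{lem-inv}(2) gives the multiplicities. \hfill$\Box$

\section{Stably equivalent algebras have the same profile}\label{sec-proof}

In this section we cut a stable equivalence of Morita type at the nodes, and we prove Theorem~\ref{thm-main}. The restriction to $eAe$ in the following lemma is known, see \cite{CPX}. We include the proof because we need its effect on modules.

\begin{lemma}\label{lem-cut}
Let $F$ be a stable equivalence of Morita type between basic indecomposable non-simple symmetric algebras $A$ and $A'$. Let $e$ and $e'$ be idempotents such that $F$ matches the simple modules annihilated by $e$ with those annihilated by $e'$. Then $F$ induces a stable equivalence of Morita type $F_e$ between $eAe$ and $e'A'e'$, and a Morita equivalence $\bar F$ between $A/AeA$ and $A'/A'e'A'$. If $Y$ and $Y'$ have no projective summands and $FY\cong Y'$, then
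\[
F_e(Ye)\cong Y'e'\text{ stably},\qquad\bar F(Y/YeA)\cong Y'/Y'e'A'.
\]
\end{lemma}

\begin{proof}
Represent $F$ and its inverse by bimodules $L$ and $L'$ without projective summands, so that $L\otimes L'\cong A\oplus P$ with $P$ projective. The two tensor functors are adjoint on both sides \cite{DM}, and they send simple modules to indecomposable modules \cite{Li}. So they match the given simple modules as modules, and likewise the dual left modules.

By adjunction, $eL$ lies in $\operatorname{add}e'A'$ and $Le'$ lies in $\operatorname{add}Ae$, and similarly for $L'$. Also $P$ is annihilated by tensoring with the given simple modules on either side, so $P\in\operatorname{add}(Ae\otimes_KeA)$. Therefore $eLe'$ and $e'L'e$ are projective on both sides, and $eLe'\otimes e'L'e\cong eAe\oplus ePe$ with $ePe$ projective. With the symmetric statement this gives $F_e$. Further, $AeL=Le'A'$, and $L/AeL$ gives $\bar F$.

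The projective summands of $Y\otimes L\otimes L'$ lie in $\operatorname{add}eA$. So those of $Y\otimes L$ lie in $\operatorname{add}e'A'$, and the two formulas follow.
\end{proof}

\emph{Proof of Theorem~\ref{thm-main}.} That (1) implies (2) is proved in \cite{Ri2}. That (3) implies (1) follows from Theorem~\ref{thm-suff} and Corollary~\ref{cor-rot}.

Assume (2). We may take $\Gamma$ and $\Gamma'$ to be tidy. Let $\Gamma''$ be the rotation of $\Gamma'^\circ$ given by Corollary~\ref{cor-nodes}, and put $A=A_\Gamma$ and $A''=A(\Gamma'',0)$. By Corollary~\ref{cor-rot} and \cite{Ri2}, there is a stable equivalence of Morita type $F$ from $A$ to $A''$ which, after identifying the nodes, satisfies $FS_V\cong S_V$ for every node $V$. We show that $\Gamma^\circ$ and $\Gamma''$ have the same profile.

Over both algebras, $\rad P_V/\soc P_V$ is the direct sum of the modules $E_h$ spanned by the paths starting at the legs $h$ of $V$. Each $E_h$ has a simple top or a simple socle, so it is indecomposable. As $F$ preserves almost split triangles, there is a bijection $h\mapsto h''$ between the legs of each node with $FE_h\cong E_{h''}$.

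Apply Lemma~\ref{lem-cut}, with $e$ and $e''$ the sums of the idempotents other than those of the nodes. The blocks of $eAe$ are the algebras $B$ of Section~\ref{sec-pieces}, one for each piece with an edge. The same holds for $e''A''e''$, since rotation does not move edges or pins. By \cite{Liu}, $F_e$ matches these blocks by stable equivalences of Morita type. If the piece of $h$ has an edge, then $E_he$ is the corner module of the corner containing $h$. Otherwise $E_he=0$.

We first consider the pieces with an edge. A leg $h$ is the first leg in its corner exactly when $\Hom(S_W,E_h)=0$ for all nodes $W$. The nodes of the subsequent legs in that corner are, in order, the composition factors of the uniserial module $E_h/E_heA$. So $h\mapsto h''$ induces a bijection between the corners which contain legs. This bijection preserves their sequences of nodes and is compatible with $F_e$. If there are nodes, then every piece has such a corner. By Theorem~\ref{thm-piece}, corresponding pieces satisfy the three conditions in the definition of the profile.

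A piece without edges is a single vertex consisting of legs. For such legs we have $\bar FE_h\cong E_{h''}$, and in particular $\ell_h=\ell_{h''}$. Suppose that $\ell_h\ge3$. Then $g=\sigma h$ is the only such leg for which there is a uniserial $A/AeA$-module $Z$ with $Z/\soc Z\cong E_h$ and $\rad Z\cong E_g$. Indeed, $U_h$ is such a module. Conversely, if $z$ generates $Z$, then $za_{\sigma h}$ generates $E_g$ and so is not killed by $a_{\sigma g}$. Hence $h\mapsto h''$ commutes with $\sigma$, and it matches these vertices together with their multiplicities and words.

Finally let $\ell_h=2$, so that $E_h=S_{[\sigma h]}$. For distinct nodes $V$ and $W$, the number of such vertices joining them is the multiplicity of $S_W$ as a summand of $\rad P_V/\soc P_V$. So it is preserved. The same holds for the number of legs of $V$ at squares and hyperbolic vertices. Since the configurations are standard, it only remains to detect squares in characteristic $2$.

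Consider the tensor $\sum q_h\otimes i_h$, summed over these legs. It lies in the tensor product of the spaces of irreducible maps $\Omega S_V\to S_V$ and $S_V\to\Sigma S_V$, and the almost split triangle determines it up to a scalar. The functor $\Sigma$ identifies the two spaces, with $i_h=\Sigma q_{\sigma h}$. The resulting symmetric form is alternating exactly when $V$ has no square. So $F$ preserves this property, and the profiles agree. \hfill$\Box$

\end{document}
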